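# A short proof of the Hartman–Grobman theorem for the Navier–Stokes equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Lu and Shi proved that near zero the Navier–Stokes semiflow on $\mathbb T^3$ is topologically conjugate to the heat semigroup in $H^s$, for $s>7/2$. We give a short self-contained proof. Each state is coded by a sequence of exit times and signs, and the conjugacy matches states with the same code. The main estimate follows from the maximum principle in complex time. The proof uses neither the transport structure nor any spectral gap, and it works for all $s>3/2$.

## 1. Introduction

The Hartman–Grobman theorem holds for invertible maps of Banach spaces [8], but parabolic semiflows are not invertible. Lu [7] and Bates–Lu [2] obtained conjugacies for one-dimensional parabolic equations by using growing spectral gaps. Liu, Lu and Shi treated two-dimensional equations, and nonlinearities without derivative loss on tori of any dimension (see the introduction of [6]). In [6] they proved the theorem for the Navier–Stokes equation in $H^s(\mathbb T^3)$, $s>7/2$. As far as we know, theirs is the only previous proof.

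We prove an abstract version. Let $X$ be a real Hilbert space with orthonormal basis $(e_k)_{k\ge1}$. Let $A$ be the self-adjoint operator with
$$Ae_k=\lambda_ke_k,\qquad 0<\lambda_1\le\lambda_2\le\dots\to\infty .$$
Let $X_{\pm1}$ be the Hilbert spaces with norms $\|x\|_{\pm1}=\|A^{\pm1/2}x\|$. Let $F$ map a neighborhood of $0$ in $X$ to $X_{-1}$, with $F(0)=0$ and $DF(0)=0$. Assume that $F$ is analytic, meaning that it extends holomorphically near $0$ to the complexified spaces. Let $S_t$ be the local semiflow of mild solutions of
$$u'+Au=F(u).$$

**Theorem.** *There are open neighborhoods $U,V$ of $0$ in $X$, with $S_tU\subset U$ and $e^{-tA}V\subset V$ for all $t\ge0$, and a homeomorphism $\mathcal H:U\to V$ for the norm topology, such that*
$$\mathcal H(0)=0,\qquad \mathcal H(S_tu)=e^{-tA}\mathcal H(u)\qquad(u\in U,\ t\ge0).$$

**Corollary.** *Let $\nu>0$ and $s>3/2$. The same conclusion holds for the Navier–Stokes semiflow and the heat semigroup $e^{\nu t\Delta}$ on the space $H^s_\sigma(\mathbb T^3)$ of divergence-free fields of mean zero.*

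*Proof.* Take $X=H^s_\sigma$, $A=-\nu\Delta$ and $F(u)=-\mathbb P\,\nabla\!\cdot(u\otimes u)$, where $\mathbb P$ is the Leray projection. Since $H^s$ is an algebra, $F$ is a bounded quadratic map into $X_{-1}=H^{s-1}_\sigma$. ∎

For $s>7/2$ this is the main theorem of [6].

### What is new

The abstract theorem and the range $3/2<s\le7/2$ appear to be new. The main point, however, is the proof, which makes three simplifications.

1. **Signs replace block coordinates.** We add asymptotic coordinates one at a time, so that each step is described by an exit time and a sign. This gives a conjugacy of a whole closed ball in the weak topology (Section 4). It replaces the Morse coordinates and the radial differential inequalities of [6, §§4.3, 6, 7].
2. **The maximum principle replaces the gauge transformation.** Lemma 2 controls every decay rate $L$ up to an error $L^{2/3}$, with a uniform constant. It replaces the Dirichlet quotients and the Fourier and commutator analysis of [6, §5].
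3. **A Riesz projection replaces the Foias–Saut expansion** as the source of the asymptotic coordinates (Section 3).

### Credit

We keep several ideas of [6]: nested asymptotic fibers, exit times in their quotients, bounding the curvature of a fiber by pairing with an adjoint solution, and localizing tangent and normal vectors in frequency by integrating from $t=\infty$. Our coordinates play the role of the Foias–Saut normalization [5], and are related to Koopman eigenfunctions (see [4]). Compactness of composition operators on holomorphic functions is a classical device (see [9]), as is the use of complex analysis to study decay rates [1]. Coding a point by a monotone sequence and signs is modeled on Kadec's homeomorphisms between Banach spaces (see [3]).

No result of these works is used. We rely only on textbook functional and complex analysis.

## 2. The semiflow in complex time

By rescaling time, assume $\lambda_1=1$. By replacing $F$ with $\rho^{-1}F(\rho\,\cdot)$ for small $\rho$, assume that $F$ is holomorphic on the complex ball of radius $4$, and that on this ball
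$$\|D^2F\|\le\varepsilon:=10^{-3}.$$
Neither change affects the theorem.

We use the same letters for the complexified spaces. The inner product $\langle\cdot,\cdot\rangle$ is extended complex-*bilinearly*, so $\|x\|^2=\langle x,\bar x\rangle$. It also denotes the pairing of $X_{-1}$ with $X_1$. Gradients and transposes refer to this pairing.

We write $x_k=\langle x,e_k\rangle$, and $P_L$ for the orthogonal projection onto the span of the $e_k$ with $\lambda_k\le L$. Let $K$ and $K^\circ$ be the closed and open *real* unit balls, and let $\Omega$ be the open *complex* ball of radius $2$. Put
$$\Sigma=\{t+i\sigma:\ |\sigma|\le t\}.$$

**Lemma 1.** *For $u\in\Omega$, the solution $z\mapsto S_zu$ is defined and continuous on $\Sigma$. In the interior it is holomorphic and takes values in $X_1$. Each $S_t$ is holomorphic on $\Omega$, and $S_tS_z=S_{t+z}$. For $u,v\in\Omega$, the difference $w(z)=S_zv-S_zu$ satisfies*
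$$\|w(z)\|\le e^{-|z|/2}\|w(0)\|,\qquad \|w(t)\|\le t^{-1/2}\|w(0)\|_{-1},\qquad \|w(t)-e^{-tA}w(0)\|\le t^{1/2}\|w(0)\|. \tag{1}$$
*The same bounds hold for $w(t)=DS_t(u)h$.*

*Proof.* We have $\|A^{1/2}e^{-\zeta A}\|\le(\operatorname{Re}\zeta)^{-1/2}e^{-\operatorname{Re}\zeta/2}$, and the integral of this bound along any ray of $\Sigma$ is at most $4$. Hence
$$y\mapsto e^{-zA}u+\int_0^ze^{-(z-\zeta)A}F(y(\zeta))\,d\zeta$$
is a contraction on the set of continuous maps $y:\Sigma\to X$ that are holomorphic inside and satisfy $\sup\|y\|\le3$. The fixed point is a uniform limit of Picard iterates, so it is holomorphic in $u$. Inside $\Sigma$ we have $Ay=F(y)-y'\in X_{-1}$, so $y\in X_1$.

The difference satisfies $\|w'+Aw\|_{-1}\le3\varepsilon\|w\|$. Along a ray $z=re^{i\theta}$ of $\Sigma$,
$$\tfrac12\tfrac{d}{dr}\|w\|^2\le-(\cos\theta-3\varepsilon)\|w\|_1^2\le-\tfrac12\|w\|^2 .$$
This gives the first bound. On the real axis, $\frac d{dt}\|w\|_{-1}^2\le-\|w\|^2$. Since $\|w\|$ decreases, $t\|w(t)\|^2\le\|w(0)\|_{-1}^2$. Duhamel's formula gives the third bound.

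The semigroup law follows from uniqueness. The bounds for $DS_t$ follow by taking difference quotients. ∎

In particular $S_tK\subset K^\circ$ for $t>0$. For $u,v\in K$, both solutions have norm at most $e^{-|z|/2}$, so
$$\|w'+Aw\|_{-1}\le\varepsilon e^{-\operatorname{Re}z/2}\|w\|. \tag{2}$$

The next lemma is the main estimate. It turns an asymptotic rate into a uniform bound. We shall use $\kappa=1$ for differences of solutions and $\kappa=-1$ for adjoint solutions. From now on,
$$L\ge1,\qquad \delta=\delta(L)=L^{2/3}/10\le L/10 .$$

**Lemma 2.** *Let $\kappa=\pm1$. Let $y:\Sigma\to X$ be continuous. Suppose that in the interior $y$ is holomorphic, takes values in $X_1$, and satisfies*
$$|\langle y'+\kappa Ay,\bar y\rangle|\le\varepsilon e^{-\operatorname{Re}z/2}\|y\|_1\|y\| .$$
*If $e^{\kappa Lt}\|y(t)\|$ grows at most polynomially as $t\to+\infty$, then*
$$e^{\kappa Lt}\|y(t)\|\le2e^{\delta t}\|y(0)\|\qquad(t\ge0).$$

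*Proof.* We first compare each complex time with a real time. Given $z=t+i\sigma\in\Sigma$ with $t>0$, put
$$\eta=\varepsilon te^{-t/4}L^{-1/2}\le\varepsilon t,\qquad t_0=t-\kappa\eta .$$
Then $\kappa\operatorname{Re}(z-t_0)=\eta$ and $|z-t_0|\le2t$. On the segment $t_0+\theta(z-t_0)$, $0<\theta<1$, the real part is at least $t/2$. Along this segment, therefore,
$$\tfrac12\tfrac d{d\theta}\|y\|^2\le-\eta\|y\|_1^2+2\eta\sqrt L\,\|y\|_1\|y\|\le L\eta\|y\|^2 .$$
Put $Y(z)=e^{\kappa Lz}y(z)$. Since $te^{-t/4}\le t^{3/4}$, we obtain
$$\|Y(z)\|\le e^{2L\eta}\|Y(t_0)\|\le\exp\big(2\varepsilon\sqrt L\,t^{3/4}\big)\|Y(t_0)\|. \tag{3}$$

Now consider
$$\Phi(z)=\exp\big(-\tfrac1{10}\sqrt L\,z^{3/4}\big)Y(z).$$
On $\Sigma$ we have $\operatorname{Re}z^{3/4}\ge t^{3/4}/2$. So (3) and the growth hypothesis show that $\Phi\to0$ at infinity in $\Sigma$. By the maximum principle, $\|\Phi\|$ attains its maximum $M$ on $\partial\Sigma$. We may assume $M>0$.

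At a boundary point $z=t(1\pm i)$ with $t>0$,
$$\operatorname{Re}z^{3/4}=2^{3/8}\cos(3\pi/16)\,t^{3/4}\ge1.07\,t^{3/4}.$$
Thus (3) gives
$$\|\Phi(z)\|\le\exp\Big(\sqrt L\,t^{3/4}\big[2\varepsilon-0.107+0.1(1+\varepsilon)\big]\Big)\|\Phi(t_0)\|<M .$$
Hence the maximum is attained at $z=0$, and
$$\|Y(t)\|\le\exp\big(\tfrac1{10}\sqrt L\,t^{3/4}\big)\|y(0)\| .$$
Finally, $\sqrt L\,t^{3/4}=(L^{2/3}t)^{3/4}\le1+L^{2/3}t$. ∎

Call $u,v\in K$ **$L$-close** if $\|S_tv-S_tu\|=O(e^{-Lt})$. By (2) and Lemma 2, every $L$-close pair satisfies
$$\|S_tv-S_tu\|\le2e^{-(L-\delta)t}\|v-u\|\qquad(t\ge0). \tag{4}$$

## 3. Asymptotic coordinates

Let $\mathcal A$ be the Banach space of bounded holomorphic functions $\Omega\to\mathbb C$, with the supremum norm $|\cdot|_\infty$. The operators $\mathcal C_tf=f\circ S_t$ form a semigroup of contractions of $\mathcal A$.

The operator $\mathcal C_1$ is compact. Indeed, $\Omega$ is totally bounded in $X_{-1}$, so by (1) the closure of $S_1\Omega$ is a compact subset of $\Omega$. On this set the unit ball of $\mathcal A$ is equicontinuous by Cauchy's estimates, and the Arzelà–Ascoli theorem applies.

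Let $\Pi_L$ be the Riesz projection of $\mathcal C_1$ for the part of its spectrum in $\{|\zeta|\ge e^{-L}\}$. It commutes with every $\mathcal C_t$. Its range $\mathcal V_L$ is finite-dimensional and increases with $L$. By the spectral radius formula,
$$\|\mathcal C_t(1-\Pi_L)\|=o(e^{-Lt}). \tag{5}$$

On $\mathcal V_L$ the semigroup is continuous in $t$, because pointwise convergence in a finite-dimensional space of functions implies norm convergence. So $\mathcal C_t=e^{-tG}$ there, for a matrix $G$ whose eigenvalues have real part at most $L$. For $f\in\mathcal V_L$ and $z\in\mathbb C$, put $f_z=e^{zG}f$. Then, for some $N=N(L)$,
$$f_{z+t}\circ S_t=f_z\quad(t\ge0),\qquad |f_t|_\infty=O(t^Ne^{Lt})\quad(t\to\infty). \tag{6}$$
Since $f=f_1\circ S_1$, the second bound in (1) shows that $f$ is *weakly* continuous on $K$.

Call $f$ real if it is real at real points. The operators $\mathcal C_t$ commute with the conjugation $f\mapsto\overline{f(\bar\cdot)}$. Hence so do $\Pi_L$ and $e^{tG}$ for real $t$, and all these operators preserve real functions.

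Define the real functions
$$\xi_k=\Pi_{\lambda_k}\big(\langle\cdot,e_k\rangle\big)\in\mathcal V_{\lambda_k},\qquad W_n=(\xi_1,\dots,\xi_n).$$
Since $DS_1(0)=e^{-A}$, the functional $\ell_j(f)=Df(0)e_j$ satisfies $\ell_j\mathcal C_1=e^{-\lambda_j}\ell_j$. So $\ell_j\Pi_L$ equals $\ell_j$ if $\lambda_j\le L$, and $0$ otherwise. It follows that
$$\nabla\xi_k(0)=e_k .$$

For $u,v\in K$, write $u\sim_nv$ if $W_n(u)=W_n(v)$. We call the equivalence classes **$n$-classes**. The only $0$-class is $K$.

**Lemma 3.** *If $u\sim_{n-1}v$, then $u$ and $v$ are $\lambda_n$-close, and*
$$\xi_n(S_tv)-\xi_n(S_tu)=e^{-\lambda_nt}\big(\xi_n(v)-\xi_n(u)\big)\qquad(t\ge0). \tag{7}$$
*Consequently, $u\sim_nv$ if and only if $S_tu\sim_nS_tv$. If $u\sim_nv$ for all $n$, then $u=v$.*

*Proof.* Let $w=S_tv-S_tu$ and $g=w'+Aw$. We argue by induction on $n$, proving in addition that $e^{\lambda_nt}w_n(t)\to\xi_n(v)-\xi_n(u)$. Thus we may assume $e^{\lambda_kt}w_k(t)\to0$ for $k<n$.

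Suppose $\|w\|=O(e^{-at})$, which is true for $a=1/2$. Then $\|g\|_{-1}=O(e^{-(a+1/2)t})$ by (2). For the indices $k<n$ with $\lambda_k\le a+1/4$,
$$w_k(t)=-\int_t^\infty e^{\lambda_k(r-t)}g_k(r)\,dr=O(e^{-(a+1/2)t}).$$
On the remaining modes, $A\ge b:=\min(a+1/4,\lambda_n)$, so $\|A^{1/2}e^{-tA}\|\le(\sqrt b+t^{-1/2})e^{-bt}$ there. Duhamel's formula now gives $\|w\|=O(e^{-bt})$. After finitely many such steps, $\|w\|=O(e^{-\lambda_nt})$. Then $(e^{\lambda_nt}w_n)'=O(e^{-t/2})$, so $e^{\lambda_nt}w_n(t)$ has a limit $\gamma$.

By (5), the function
$$e^{\lambda_nt}\big(\xi_n(S_tv)-\xi_n(S_tu)\big)-\gamma$$
tends to zero. Since $\mathcal C_t\xi_n=e^{-tG}\xi_n$, it is an exponential polynomial whose exponents have nonnegative real parts. Hence it vanishes identically. This proves (7) and completes the induction.

By (7), the semiflow preserves the first index at which the coordinates $\xi_k$ of two points differ. This gives the stated equivalence. If there is no such index, then (4) holds for all $L$. Thus $w(t)=0$ for $t>0$, and $u=v$ by continuity. ∎

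**Lemma 4.** *Let $f\in\mathcal V_L$, $u\in K$ and $p(z)=\nabla f_z(S_zu)$. Then $p(0)=DS_t(u)^\top p(t)$. Inside $\Sigma$,*
$$p'-Ap=-DF(S_zu)^\top p,\qquad \|p'-Ap\|\le\varepsilon e^{-\operatorname{Re}z/2}\|p\|_1 . \tag{8}$$
*For $t\ge0$,*
$$\|p(t)\|\le2e^{(L+\delta)t}\|p(0)\|,\qquad \|p(t)\|_1\le7\sqrt L\,e^{(L+\delta)t}\|p(0)\|. \tag{9}$$

*Proof.* The map $p$ is continuous on $\Sigma$ and holomorphic inside. Differentiating the identity in (6) gives
$$\langle p(z),h\rangle=\langle p(z+r),DS_r(S_zu)h\rangle\qquad(r\ge0).$$
With $z=0$ this is the first claim. By (1), it also shows that $p(z)\in X_1$, with
$$\|p(z)\|_1\le r^{-1/2}\|p(z+r)\|. \tag{10}$$

For $h=e_k$, the curve $r\mapsto DS_r(S_zu)h$ has right derivative $-Ah+DF(S_zu)h$ in $X_{-1}$ at $r=0$. Differentiating the pairing at $r=0$ therefore gives (8).

Cauchy's estimate gives $\|p(t)\|\le|f_t|_\infty=O(t^Ne^{Lt})$. So Lemma 2 with $\kappa=-1$ yields the first bound in (9). The second follows from (10) with $r=1/L$. ∎

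**Lemma 5.**

(a) *For every $n\ge1$ and $t\ge0$, the derivative of $W_n\circ S_t$ is onto $\mathbb R^n$ at each point of $K$.*

(b) *If $f\in\mathcal V_L$ and $u,v\in K$ are $L$-close, then*
$$|f(v)-f(u)-\langle\nabla f(u),v-u\rangle|\le\tfrac14L^{-1/2}\|\nabla f(u)\|\,\|v-u\|^2 .$$

*Proof.* (a) Let $f=\sum_{k\le j}a_k\,\xi_k\circ S_t$ with $a_j\ne0$, and let $u\in K$. We must show that $\nabla f(u)\neq0$. We have $f\in\mathcal V_{\lambda_j}$ and $\ell_j(f)=a_je^{-\lambda_jt}\ne0$. Let $p$ be as in Lemma 4. By Cauchy's estimates and (6), as $r\to\infty$,
$$\langle p(r),e_j\rangle=\ell_j(f_r)+O\big(|f_r|_\infty e^{-r/2}\big)=e^{\lambda_jr}\big(\ell_j(f)+o(1)\big).$$
So $p(r)\ne0$ for large $r$, and (9) forces $p(0)\ne0$.

(b) Let $w=S_tv-S_tu$, and let $p$ be as in Lemma 4. By (6),
$$f(v)-f(u)=f_t(S_tv)-f_t(S_tu)=\langle p(t),w(t)\rangle+O\big(|f_t|_\infty\|w(t)\|^2\big),$$
and the error tends to zero. The quantity to be estimated is therefore $\int_0^\infty\frac d{dt}\langle p,w\rangle\,dt$. By (8),
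$$\Big|\frac d{dt}\langle p,w\rangle\Big|=\big|\langle p,\,F(S_tv)-F(S_tu)-DF(S_tu)w\rangle\big|\le\frac\varepsilon2\|p\|_1\|w\|^2 .$$
By (4) and (9), this is at most $14\varepsilon\sqrt L\,e^{-0.7Lt}\|p(0)\|\|v-u\|^2$. Integrate, and use $20\varepsilon\le1/4$. ∎

## 4. The conjugacy in the weak topology

In this section $K$ carries the weak topology, in which it is compact and metrizable.

Suppose that the $n$-class of $u$ misses $K^\circ$. Then $\|u\|=1$, and $u$ minimizes the norm on its level set of $W_n$. By Lemma 5(a) and the Lagrange multiplier rule,
$$u=\nabla f(u)\quad\text{for some } f=\sum_{k\le n}a_k\xi_k,\quad a_k\in\mathbb R. \tag{11}$$

**Lemma 6.** *If $\Gamma$ is an $(n-1)$-class, then $\xi_n(\Gamma)$ is a compact interval, possibly a point, and its interior is $\xi_n(\Gamma\cap K^\circ)$.*

*Proof.* The set $J=\xi_n(\Gamma)$ is compact. Its subset $O=\xi_n(\Gamma\cap K^\circ)$ is open in $\mathbb R$ by Lemma 5(a).

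Let $u\in\Gamma$ with $\xi_n(u)\notin O$. Then (11) holds. For $v\in\Gamma$, the inequality $\|v\|\le\|u\|=1$ gives $\langle u,v-u\rangle\le-\frac12\|v-u\|^2$. By Lemma 3 and Lemma 5(b), with $L=\lambda_n$,
$$a_n\big(\xi_n(v)-\xi_n(u)\big)=f(v)-f(u)\le-\tfrac14\|v-u\|^2\qquad(v\in\Gamma). \tag{12}$$

If $O$ is empty, then $\Gamma$ misses $K^\circ$. We may then use (11) at level $n-1$, so that $a_n=0$. Now (12) gives $\Gamma=\{u\}$, and the lemma holds.

If $O$ is not empty, then $\Gamma\ne\{u\}$, so $a_n\neq0$, and (12) shows that $\xi_n(u)$ is $\min J$ or $\max J$. Hence $O=J\cap(\min J,\max J)$. This nonempty set is open and closed in $(\min J,\max J)$, so it is the whole interval. ∎

### Exit times

For $u\in K$ define
$$\tau_n(u)=\sup\{t\ge0:\ S_tv\sim_nu\text{ for some }v\in K\}\in[0,\infty].$$
This number depends only on the $n$-class of $u$, and $\infty=\tau_0\ge\tau_1\ge\tau_2\ge\cdots$. For finite $t\ge0$ we have
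$$\tau_n(u)\ge t\iff W_n(u)\in W_n(S_tK),\qquad \tau_n(u)>t\iff W_n(u)\in W_n(S_tK^\circ). \tag{13}$$

To see this, note that $W_n(S_tv)=\big((e^{-tG}\xi_k)(v)\big)_{k\le n}$ is smooth in $(t,v)$, and is also continuous on $[0,\infty)\times K$ for the weak topology. The first equivalence follows by compactness, since the sets $S_tK$ decrease. In the second, the forward implication follows from $S_rK\subset K^\circ$ for $r>0$. The reverse implication follows from Lemma 5(a) and the implicit function theorem.

The set $W_n(S_tK)$ is compact and the set $W_n(S_tK^\circ)$ is open. So (13) shows that $\tau_n:K\to[0,\infty]$ is continuous. By Lemma 3,
$$\tau_n(S_tu)=\tau_n(u)+t. \tag{14}$$

### Signs

Fix an $(n-1)$-class $\Gamma$, and let $\theta$ be the value of $\tau_{n-1}$ on it. The $n$-classes in $\Gamma$ are labeled by the points of the interval $\xi_n(\Gamma)$. We regard $\tau_n$ as a function $\hat\tau:\xi_n(\Gamma)\to[0,\theta]$.

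For finite $t\le\theta$, the set $\Gamma_t=\{v\in K:S_tv\in\Gamma\}$ is an $(n-1)$-class. It meets $K^\circ$ exactly when $t<\theta$. By (13),
$$\{\hat\tau\ge t\}=\xi_n(S_t\Gamma_t),\qquad\{\hat\tau>t\}=\xi_n\big(S_t(\Gamma_t\cap K^\circ)\big).$$
On $\Gamma_t$ we have $\xi_n\circ S_t=e^{-\lambda_nt}\xi_n+\text{const}$, by (7). So Lemma 6 shows that $\{\hat\tau\ge t\}$ is a nonempty compact interval with interior $\{\hat\tau>t\}$.

This interval is nondegenerate for $t<\theta$. If $\theta<\infty$, it is a single point for $t=\theta$. If $\theta=\infty$, it shrinks to a point as $t\to\infty$. We conclude:

> $(*)$ The function $\hat\tau$ takes the value $\theta$ at exactly one point $m$. It takes each value in $[0,\theta)$ at exactly two points, one on each side of $m$.

Write $m_n(u)=m$ for $u\in\Gamma$. The function $m_n$ is continuous on $K$. Indeed, let $u^i\to u$, and choose $v^i\sim_{n-1}u^i$ with $\tau_n(v^i)=\tau_{n-1}(u^i)$, so that $m_n(u^i)=\xi_n(v^i)$. Every limit point $v$ of $(v^i)$ satisfies $v\sim_{n-1}u$ and $\tau_n(v)=\tau_{n-1}(u)$. Hence $\xi_n(v)=m_n(u)$.

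By (7) and (14), the sign of $\xi_n-m_n$ is constant along orbits.

### The code

Define $c(u)=(c_n(u))_{n\ge1}$ by
$$c_n(u)=\operatorname{sign}\big(\xi_n(u)-m_n(u)\big)\,\big(e^{-\tau_n(u)}-e^{-\tau_{n-1}(u)}\big).$$
By $(*)$, the two factors vanish at the same points. Therefore
$$\sum_{k\le n}|c_k(u)|=e^{-\tau_n(u)}. \tag{15}$$
Let $Q$ be the closed unit ball of $\ell^1$, with the topology of coordinatewise convergence.

**Proposition 7.** *The map $c:K\to Q$ is a homeomorphism, $c(0)=0$, and $c(S_tu)=e^{-t}c(u)$.*

*Proof.* The last identity follows from (14) and the invariance of the signs. It implies $c(0)=0$. Each $c_n$ is continuous, because $|c_n|$ is continuous and the sign is locally constant where $c_n\ne0$.

By $(*)$, $c_n$ maps the set of $n$-classes in $\Gamma$ bijectively onto the interval $[-(1-e^{-\theta}),\,1-e^{-\theta}]$. By (15) and induction, $(c_1,\dots,c_n)$ maps the set of all $n$-classes bijectively onto the closed unit ball of $\ell^1$ in $\mathbb R^n$.

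A point of $Q$ thus determines a nested sequence of $n$-classes. Their intersection is nonempty by compactness, and it is a single point by Lemma 3. So $c$ is a continuous bijection from a compact space to a Hausdorff space. ∎

Everything above applies also to $F=0$. Denote the corresponding exit times and code by $\tau_n^0$ and $c^0$, and put
$$\mathcal H=(c^0)^{-1}\circ c .$$
This is a weak homeomorphism of $K$, and by Proposition 7 and (15),
$$\mathcal H(0)=0,\qquad \mathcal H\circ S_t=e^{-tA}\circ\mathcal H,\qquad \tau_n^0\circ\mathcal H=\tau_n . \tag{16}$$

## 5. Continuity in norm

It remains to control the high modes of $\mathcal H(u)$ and $\mathcal H^{-1}(u)$. Put $L^\pm=L\pm L^{3/4}$.

**Lemma 8.** *If $u,v\in K$ are $L$-close, then*
$$\|P_{L^-}(v-u)\|\le L^{-1/4}\|v-u\| .$$
*If $f\in\mathcal V_L$ and $u\in K$, then*
$$\|(1-P_{L^+})\nabla f(u)\|\le L^{-1/4}\|\nabla f(u)\| .$$

*Proof.* Let $w=S_tv-S_tu$, and let $p$ be as in Lemma 4. Note that $L^{3/4}-\delta\ge0.9L^{3/4}$. By (4) and (9) we may integrate from infinity:
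$$P_{L^-}w(0)=-\int_0^\infty e^{tA}P_{L^-}(w'+Aw)\,dt,$$
$$(1-P_{L^+})p(0)=-\int_0^\infty e^{-tA}(1-P_{L^+})(p'-Ap)\,dt .$$
By (2), (4), (8) and (9), the integrands have norm at most $7\varepsilon\sqrt L\exp(-0.9L^{3/4}t)$ times $\|w(0)\|$ and $\|p(0)\|$, respectively. ∎

The next lemma shows that short exit times are nearly determined by the linear flow.

**Lemma 9.** *There is an absolute constant $L_*$ with the following property. Let $L\ge L_*$, and let $n$ be defined by $\lambda_n\le L<\lambda_{n+1}$. Then for $u\in K$ and $0\le t\le(\log L)/(5L)$,*
$$\|e^{tA}P_{L^+}u\|\le\tfrac12\quad\Longrightarrow\quad\tau_n(u)\ge t\quad\Longrightarrow\quad\|e^{tA}P_{L^-}u\|\le2 .$$

*Proof.* We have $e^{Lt}\le L^{1/5}$, and $\sqrt t\le L^{-1/4}$ for large $L$. By Lemma 3, points of the same $n$-class are $\lambda_{n+1}$-close, and hence $L$-close.

*Second implication.* Choose $v\in K$ with $S_tv\sim_nu$, and write
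$$u=e^{-tA}v+(S_tv-e^{-tA}v)+(u-S_tv).$$
By (1) and Lemma 8, for large $L$,
$$\|e^{tA}P_{L^-}u\|\le1+L^{1/5}\big(\sqrt t+2L^{-1/4}\big)\le2 .$$

*First implication.* Suppose that the hypothesis holds but $\tau:=\tau_n(u)<t$. Choose $v\in K$ with $S_\tau v\sim_nu$. By (13), the $n$-class of $v$ misses $K^\circ$. So $\|v\|=1$, and by (11), $v=\nabla f(v)$ for some real $f\in\mathcal V_L$. Put
$$q=\nabla f_\tau(S_\tau v),\qquad h=e^{\tau A}P_{L^+}u .$$
Then $\|h\|\le1/2$. Lemma 4 gives $\|q\|\le2e^{1.1L\tau}\le2L^{0.22}$ and
$$\tfrac12\le\langle v,v-h\rangle=\langle q,DS_\tau(v)(v-h)\rangle. \tag{17}$$
By the third bound in (1), applied to both $DS_\tau(v)(v-h)$ and $S_\tau v$,
$$DS_\tau(v)(v-h)=(S_\tau v-u)+(1-P_{L^+})u+E,\qquad\|E\|\le3\sqrt\tau\le3L^{-1/4}.$$

We pair each term with $q$. Since $S_\tau v$ and $u$ are $\lambda_{n+1}$-close, (6) gives, as $r\to\infty$,
$$f_\tau(u)-f_\tau(S_\tau v)=f_{\tau+r}(S_ru)-f_{\tau+r}(S_{r+\tau}v)=O\big(r^Ne^{(L-\lambda_{n+1})r}\big)\to0 .$$
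So $f_\tau(u)=f_\tau(S_\tau v)$, and Lemma 5(b) gives
$$|\langle q,S_\tau v-u\rangle|\le L^{-1/2}\|q\| .$$
Lemma 8 gives $|\langle q,(1-P_{L^+})u\rangle|\le L^{-1/4}\|q\|$.

The right side of (17) is therefore at most $5L^{-1/4}\|q\|\le10L^{-0.03}$. This is a contradiction for large $L$. ∎

Let $x\in K$, and let $y$ be either $\mathcal H(x)$ or $\mathcal H^{-1}(x)$. By (16), the exit times of $x$ for one semiflow equal those of $y$ for the other. Lemma 9 applies to both semiflows. Hence
$$\|e^{tA}P_{L^+}x\|\le\tfrac12\ \Longrightarrow\ \|e^{tA}P_{L^-}y\|\le2\qquad\Big(L\ge L_*,\ \ 0\le t\le\frac{\log L}{5L}\Big). \tag{18}$$
What remains is an elementary fact about sequences.

**Lemma 10.** *There are absolute constants $C$ and $R_*$ with the following property. If $x,y\in X$ satisfy (18) and $\|x\|\le1/10$, then*
$$\|(1-P_R)y\|^2\le C\Big(R^{-1/10}+\sum_k\min(1,\lambda_k/R)\,x_k^2\Big)\qquad(R\ge R_*). \tag{19}$$

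*Proof.* Put
$$\omega_k=\min(1,\lambda_k/R)\,x_k^2,\qquad \mu_k=\max(\lambda_k,R),\qquad a=R^{-1/10}+8\sum_{\lambda_k\le5R}\omega_k .$$
It suffices to prove that
$$\|(P_{2R}-P_R)y\|^2\le Ca. \tag{20}$$
Indeed, (19) then follows by summing over $R,2R,4R,\dots$, because
$$\sum_{i\ge0:\ \lambda\le5\cdot2^iR}\frac{\lambda}{2^iR}\le10\min(1,\lambda/R).$$

For large $R$ we have $R^{-1/10}\le a\le e^{-2}$. Define $T$ by $e^{-2RT}=a$, so that
$$1\le RT\le\tfrac1{20}\log R .$$
Put $L_j=R+j/T$, and consider the indices $j\ge1$ with $L_{j-1}<2R$. The intervals $(L_{j-1},L_j]$ cover $(R,2R]$. Moreover, $L_{j+1}\le4R$ and $L_{j+2}\le5R$.

Let $t_j$ be the largest $t\in[0,T]$ with $\|e^{tA}P_{L_{j+2}}x\|\le1/2$. For $L=L_{j+1}$ and large $R$, we have $L^{3/4}\le1/T$ and $LT\le\frac15\log L$. So (18) gives $\|e^{t_jA}P_{L_j}y\|\le2$. Consequently,
$$\|(P_{L_j}-P_{L_{j-1}})y\|^2\le4e^{-2L_{j-1}t_j}\le4e^6\,e^{-2L_{j+2}t_j}. \tag{21}$$

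If $t_j=T$, then $e^{-2L_{j+2}t_j}\le ae^{-2j}$. These terms sum to at most $a$.

If $t_j<T$, then $\|e^{t_jA}P_{L_{j+2}}x\|=1/2$. By convexity of the exponential,
$$e^{2\lambda_kt}x_k^2\le x_k^2+\omega_ke^{2\mu_kt}.$$
Since $\|x\|\le1/10$, it follows that
$$1\le8\sum_{\mu_k\le L_{j+2}}\omega_ke^{2\mu_kt_j}\le ae^{10Rt_j}.$$
Comparing the two ends gives $t_j\ge T/5$. The first inequality then gives
$$e^{-2L_{j+2}t_j}\le8\sum_{\mu_k\le L_{j+2}}\omega_k\,e^{-2(L_{j+2}-\mu_k)T/5}.$$
For fixed $k$, the sum over $j$ is bounded by a geometric series with ratio $e^{-2/5}$. So these terms sum to at most $a/(1-e^{-2/5})$.

Summing (21) over $j$ proves (20). ∎

**Proof of the Theorem.** Let $B=\{x\in X:\|x\|<1/10\}$. Suppose $x^i\to x$ in norm in $B$. Let $y^i$ and $y$ be their images under $\mathcal H$, or under $\mathcal H^{-1}$.

By weak continuity, $P_Ry^i\to P_Ry$ for each $R$. By (19),
$$\limsup_{i\to\infty}\|y^i-y\|^2\le4C\Big(R^{-1/10}+\sum_k\min(1,\lambda_k/R)\,x_k^2\Big).$$
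The right side tends to zero as $R\to\infty$, by dominated convergence. Thus both $\mathcal H$ and $\mathcal H^{-1}$ are norm continuous on $B$.

The sets
$$U=\{u\in B:\mathcal H(u)\in B\},\qquad V=\{v\in B:\mathcal H^{-1}(v)\in B\}$$
are therefore open neighborhoods of $0$, and $\mathcal H:U\to V$ is a homeomorphism for the norm topology. Both semiflows map $B$ into itself. So (16) gives $S_tU\subset U$, $e^{-tA}V\subset V$, and the conjugacy identity. ∎

## References

1. S. Agmon and L. Nirenberg, *Properties of solutions of ordinary differential equations in Banach space*, Comm. Pure Appl. Math. 16 (1963), 121–239.
2. P. W. Bates and K. Lu, *A Hartman–Grobman theorem for the Cahn–Hilliard and phase-field equations*, J. Dynam. Differential Equations 6 (1994), 101–145.
3. C. Bessaga and A. Pełczyński, *Selected Topics in Infinite-Dimensional Topology*, PWN, Warsaw, 1975.
4. G. Buza, *Smooth invariant foliations and Koopman eigenfunctions about stable equilibria of semiflows*, arXiv:2401.01475.
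5. C. Foias and J.-C. Saut, *Linearization and normal form of the Navier–Stokes equations with potential forces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 4 (1987), 1–47.
6. R. Liu, K. Lu and L. Shi, *A Hartman–Grobman theorem for the Navier–Stokes equation on $\mathbb T^3$*, arXiv:2610.08058.
7. K. Lu, *A Hartman–Grobman theorem for scalar reaction-diffusion equations*, J. Differential Equations 93 (1991), 364–394.
8. C. C. Pugh, *On a theorem of P. Hartman*, Amer. J. Math. 91 (1969), 363–367.
9. D. Ruelle, *Zeta-functions for expanding maps and Anosov flows*, Invent. Math. 34 (1976), 231–242.
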